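# A length–area proof that holomorphic curves in moduli space are quasi-isometrically immersed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhang proved that a holomorphic curve in $\mathcal M_h$ is quasi-isometrically immersed exactly when its peripheral monodromies have infinite order, with multiplicative constant $1$ and a uniform additive constant. We prove the full theorem from one pigeonhole lemma and two length–area estimates. The additive constant becomes explicit. The same estimates improve the multiplicative constant in Zhang's theorem on fundamental polygons from $2$ to $1$.

## 1. Statement and previous work

Let $B=\Gamma\backslash\mathbb H$ be a hyperbolic surface of genus $g$ with $n$ cusps. Write $d$ and $d_B$ for the hyperbolic distances on $\mathbb H$ and $B$, and $\operatorname{sys}$ for the length of the shortest closed geodesic. The *cusp regions* $U_1,\dots,U_n$ are the disjoint open cusp neighbourhoods bounded by horocycles of length $2$.

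A holomorphic map $F:B\to\mathcal M_h$, $h\ge2$, with monodromy $\rho:\Gamma\to\operatorname{Mod}_h$ is given by a holomorphic map
$$\mathbb H\to\mathcal T_h,\quad z\mapsto X_z,\qquad X_{\gamma z}=\rho(\gamma)X_z .$$
Let $d_{\mathcal T}$ and $d_{\mathcal M}$ be the Teichmüller distances. Let $d_F$ be the path distance on $B$ defined by the pulled-back Kobayashi norm. We call $F$ a $(\lambda,K)$-*quasi-isometric immersion* if
$$\tfrac1{2\lambda}d_B-K\le d_F\le\tfrac\lambda2 d_B+K .$$
Quasi-isometric *embeddings* are defined in the same way, with the distance between image points in place of $d_F$.

**Theorem A** (Zhang [Z, Theorem A]). *There is $K=K(g,n,h,\epsilon)$ such that the following holds whenever $\operatorname{sys}B\ge\epsilon$ and $F$ is non-constant.*

1. *The map $F:(U_i,\frac12d_B)\to(\mathcal M_h,d_{\mathcal M})$ is a quasi-isometric embedding if and only if the monodromy around the $i$-th cusp has infinite order. It is then a $(1,K)$-quasi-isometric embedding.*
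2. *The map $F$ is a quasi-isometric immersion if and only if all peripheral monodromies have infinite order. It is then a $(1,K)$-quasi-isometric immersion.*

Zhang's is the only earlier proof I know. I keep its plan: the systole of the fibre is bounded below outside the cusps and decays exponentially inside them. The new contribution is a short, direct proof of each step. None of the results in the middle column is used below.

| Step | Used in [Z] | Used here |
|---|---|---|
| A bounded power of a cusp monodromy is a multitwist | The Nielsen–Thurston–Bers classification | Pigeonhole |
| Decay in a cusp | A shearing estimate, a relative Bers constant, and the Fenchel–Nielsen distance comparison of [ALPSS] | Length–area on a cylinder |
| No curve has a finite orbit | Shiga's theorem [Sh] | Length–area on a torus |
| Uniform bound outside the cusps | Mumford compactness and short standard generators | An area count and the same pigeonhole lemma |
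| Finite-order cusps | Imayoshi's extension theorem [Im] | Cauchy's estimate |

The proof gives
$$K\le C_h\,\frac{2g-2+n}{\min(\epsilon,1)},$$
with $C_h$ depending only on $h$. Section 4, which is not needed for Theorem A, sharpens [Z, Theorem B].

Several ideas are borrowed. Estimating the dilatation of a twist in an annular cover follows Matsuzaki [Ma]. Inequality (4) is a form of Bers's inequality [Be]; see also [Mi, §6]. McMullen [Mc1] proved irreducibility over a closed base by the maximum principle. Deducing a systole bound from irreducibility goes back to [IS] and [Mc1]. Everything needed from these sources is proved below.

## 2. Classical facts used

A *curve* is an isotopy class of oriented essential simple closed curves on the surface of genus $h$. Write $\ell_\alpha(z)$ for the geodesic length of $\alpha$ on $X_z$.

**(a) The Schwarz lemma and Wolpert's lemma.** The Teichmüller metric is the Kobayashi metric [Ro]. Hence
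$$d_{\mathcal M}(F(p),F(q))\le d_F(p,q)\le\tfrac12d_B(p,q),\tag{1}$$
and there is a marking-preserving $e^{d(z,w)}$-quasiconformal map $X_z\to X_w$. A $\Lambda$-quasiconformal map changes geodesic lengths by a factor of at most $\Lambda$ [Wo]. Hence
$$\ell_\alpha(w)\le e^{d(z,w)}\ell_\alpha(z),\qquad |\log\operatorname{sys}X-\log\operatorname{sys}Y|\le2d_{\mathcal M}(X,Y).\tag{2}$$

**(b) Short curves** [Bu, Theorems 4.1.6 and 5.1.2, Lemma 6.6.4]. There are $b\ge1$ and $M\in\mathbb N$, depending only on $h$, with the following property. Every closed hyperbolic surface of genus $h$ has a pants decomposition by curves of length at most $b$, and has at most $M$ curves of length at most $2b$. Put $N=M!$.

**(c) The Bers embedding** [IT, Chapter 6], [Mc2, §2]. Fix $Y=\mathbb H/G$ in $\mathcal T_h$. Each $X\in\mathcal T_h$ has the form $f_X(\mathbb H)/f_XGf_X^{-1}$. Here $f_X$ is a quasiconformal homeomorphism of $\mathbb C$ that fixes $0$ and $1$, is conformal on the lower half-plane, and conjugates $G$ to a Möbius group. Its restriction to the closed lower half-plane depends holomorphically on $X$, and is the identity exactly when $X=Y$. The Schwarzian derivative of this restriction embeds $\mathcal T_h$ as a domain in a normed space. This embedding $\beta_Y$ satisfies
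$$\beta_Y(Y)=0,\qquad \{\|v\|<\tfrac12\}\subset\beta_Y(\mathcal T_h)\subset\{\|v\|\le\tfrac32\}.$$

**Notation.** Let $S_m=\{0<\operatorname{Im}\zeta<m\}$ and $Q_m=[0,1]\times(0,m)$. Taking logarithms identifies the universal cover of $X_z$ with $S_m$, where $m=\pi/\ell_\alpha(z)$, so that $\alpha$ acts by $\zeta\mapsto\zeta+1$.

## 3. Proof of Theorem A

### A pigeonhole lemma

**Lemma 1.** *Let $\Gamma'\le\Gamma$ be generated by elements that move $z$ a distance at most $R$. If $e^{MR}\ell_\alpha(z)\le2b$, then the orbit $\rho(\Gamma')\alpha$ has at most $M$ elements.*

*Proof.* Let $O_k$ be the set of images of $\alpha$ under words of length at most $k$ in the generators and their inverses. For a word $\gamma$ of length at most $M$, (2) gives
$$\ell_{\rho(\gamma)\alpha}(z)=\ell_\alpha(\gamma^{-1}z)\le e^{MR}\ell_\alpha(z)\le 2b .$$
So $|O_M|\le M$. Hence $O_k=O_{k+1}$ for some $k<M$, and this set is the whole orbit. ∎

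### The cusps

Normalize a cusp so that its stabilizer is generated by $z\mapsto z+1$. Its cusp region is then $\{\operatorname{Im}z>\frac12\}/\mathbb Z$. Let $\phi$ be its monodromy, so that $X_{z+1}=\phi X_z$.

**Lemma 2.** *We have $\phi^N=\prod_jT_{\alpha_j}^{r_j}$ for some pants decomposition $\{\alpha_j\}$ and integers $r_j$, where $T_\alpha$ is the Dehn twist about $\alpha$. For every $z\in\mathbb H$,*
$$|r_j|\,\ell_{\alpha_j}(z)\le\frac{\pi N}{\operatorname{Im}z}.\tag{3}$$

*Proof.* Choose $w$ so high that $e^{Md(w,w+1)}\le2$. Take a pants decomposition $\{\alpha_j\}$ of $X_w$ with lengths at most $b$. By Lemma 1, $\phi^N$ fixes each oriented curve $\alpha_j$, and therefore each pair of pants. The mapping class group of a pair of pants is generated by its boundary twists, so $\phi^N$ has the stated form.

Fix $z$ and $j$ with $r=r_j\ne0$. Put $y=\operatorname{Im}z$ and $m=\pi/\ell_{\alpha_j}(z)$. Represent $\phi^N$ by a homeomorphism $\tau$ of $X_z$ supported in disjoint thin collars of the pants curves. In the universal cover $S_m$, the collar about the middle line lies between two lifted pairs of pants. The lift $\tilde\tau$ that is the identity on the lower one is translation by $\pm r$ on the upper one. These two regions have non-elementary stabilizers, so they accumulate at finite points of the lower and upper edges of $S_m$, respectively.

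Let $k\ge2$. Since $X_{z+kN}=\phi^{kN}X_z$, fact (a) shows that $\tau^k$ is homotopic to a $\Lambda$-quasiconformal map with
$$\Lambda=e^{d(z,z+kN)}\le2\cosh d(z,z+kN)=2+(kN/y)^2 .$$
Lifting the homotopy gives a $\Lambda$-quasiconformal map $f:S_m\to S_m$ that commutes with $\zeta\mapsto\zeta+1$ and stays within bounded hyperbolic distance of $\tilde\tau^k$. Its boundary extension therefore fixes a point of the lower edge and moves a point of the upper edge by $\pm kr$.

On each edge $f$ is increasing and commutes with the unit translation, so $f(\zeta)-\zeta$ varies by at most $1$ along it. Hence $f$ sends each vertical segment across $S_m$ to a path of Euclidean length at least $k|r|-2$. Write $f_v$ for the vertical derivative and $J_f$ for the Jacobian. The cylinder $S_m/\mathbb Z$ has area $m$, so Cauchy–Schwarz gives
$$(k|r|-2)^2\le\Big(\iint_{Q_m}|f_v|\Big)^2\le m\iint_{Q_m}\Lambda J_f\le m^2\big(2+(kN/y)^2\big).$$
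Divide by $k^2$ and let $k\to\infty$. This gives $|r|\le mN/y$, which is (3). ∎

### The core

**Lemma 3.** *If some curve has a finite orbit under $\rho(\Gamma)$, then $F$ is constant.*

*Proof.* Let $O$ be the finite orbit. The function $u=\min_{\alpha\in O}1/\ell_\alpha$ is positive, continuous and $\Gamma$-invariant. Fix $w\in\mathbb H$, choose $\alpha\in O$ attaining the minimum at $w$, and put $\ell=\ell_\alpha(w)$.

Apply (c) with $Y=X_w$, arranging that $\alpha$ acts on $\mathbb H$ as multiplication by $e^\ell$. Lift $f_{X_z}$ through $\exp$ to a homeomorphism $\hat f_z$ of $\mathbb C$ fixing $0$. Then
$$\hat f_z(\zeta+2\pi i)=\hat f_z(\zeta)+2\pi i,\qquad \hat f_z(\zeta+\ell)=\hat f_z(\zeta)+L(z),$$
where $L(z)$ is the holomorphic branch of $\log f_{X_z}(e^\ell)$ with $L(w)=\ell$.

The torus $\mathbb C/(L\mathbb Z+2\pi i\mathbb Z)$ has area $2\pi\operatorname{Re}L$. The images under $\hat f_z$ of the strips $0<\pm\operatorname{Im}\zeta<\pi$ give two disjoint annuli in it. The upper one is the annular cover of $X_z$ associated with $\alpha$, so its modulus is $\pi/\ell_\alpha(z)$. The lower one has modulus $\pi/\ell$, because $\hat f_z$ is conformal there.

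Each annulus, of modulus $m$ say, is parametrized by a conformal map $\psi$ on $S_m$ with $\psi(\zeta+1)=\psi(\zeta)+L$. The mean of $\psi'$ over $Q_m$ is $L$. So the annulus has area $\iint_{Q_m}|\psi'|^2\ge m|L|^2$, with equality only if $\psi'\equiv L$. Adding the two areas gives
$$\frac1{\ell_\alpha(z)}+\frac1\ell\le\operatorname{Re}\frac2{L(z)}.\tag{4}$$

Thus the harmonic function $\operatorname{Re}(2/L)-1/\ell$ lies above $u$ and touches it at $w$. Since $w$ was arbitrary, $u$ is superharmonic. Being positive, it extends superharmonically across the punctures of $B$. It is therefore constant by the minimum principle.

It follows that $\operatorname{Re}(2/L)$ has a minimum at $w$. So $L\equiv\ell$, and equality holds in (4) for every $z$. The equality case gives $\hat f_z'\equiv1$ on the lower strip. Hence $f_{X_z}$ is the identity on the lower half-plane, and $X_z=X_w$. ∎

From now on $F$ is non-constant and $\operatorname{sys}B\ge\epsilon$. Define the *core* $B_0=B\setminus\bigcup U_i$, and put
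$$D=\frac{16(2g-2+n)}{\min(\epsilon,1)}.$$

**Lemma 4.** *The core has $d_B$-diameter at most $D$, and $\operatorname{sys}F(p)\ge e^{-M(2D+1)}$ for all $p\in B_0$.*

*Proof.* The preimage $\tilde B_0\subset\mathbb H$ of the core is the complement of disjoint open horoballs, so it is path connected. A hyperbolic element of $\Gamma$ moves each point of $\tilde B_0$ at least $\epsilon$, and a parabolic element moves it at least $d(\frac i2,\frac i2+1)>1$. So discs of radius $\delta=\frac12\min(\epsilon,1)$ centred in $B_0$ are embedded.

These discs have area at least $\pi\delta^2$, while $B$ has area $2\pi(2g-2+n)$. A maximal $2\delta$-separated subset of $B_0$ therefore has at most $2(2g-2+n)/\delta^2$ points. The discs of radius $2\delta$ about them cover the connected set $B_0$, so its diameter is at most $D$.

Let $z$ lie over $p\in B_0$, and let $\gamma\in\Gamma$. Join $z$ to $\gamma z$ by a chain of points of $\tilde B_0$ with steps at most $1$. Each point is within $D$ of an orbit point $\gamma_jz$, where we take the first $\gamma_j$ to be $1$ and the last to be $\gamma$. Then $\gamma$ is the product of the elements $\gamma_j^{-1}\gamma_{j+1}$. Thus $\Gamma$ is generated by elements moving $z$ at most $2D+1$.

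By Lemma 1, a curve on $X_z$ shorter than $e^{-M(2D+1)}$ would have a finite orbit. Lemma 3 excludes this. ∎

### Conclusion

The upper bounds in Theorem A are (1). For the lower bounds put
$$C=M(2D+1)+\log(2\pi N),\qquad K=C+D/2 .$$
Define the *depth* $t$ to be $0$ on $B_0$ and $\log(2\operatorname{Im}z)$ in each normalized cusp. Every point $p$ is within $t(p)$ of $B_0$, so
$$d_B(p,q)\le t(p)+t(q)+D .$$
If $p,q\in\overline U_i$, then also $d_B(p,q)\le|t(p)-t(q)|+1$.

**One cusp of infinite order.** Some $r_j$ in Lemma 2 is non-zero. For $p\in\overline U_i$, Lemma 4 with (2), and inequality (3), give
$$e^{-M(2D+1)}\,e^{-t(p)}\le\operatorname{sys}F(p)\le2\pi N\,e^{-t(p)} .$$
By (2), all $p,q\in\overline U_i$ therefore satisfy
$$2d_{\mathcal M}(F(p),F(q))\ge|t(p)-t(q)|-C\ge d_B(p,q)-1-C.\tag{5}$$
So $F|_{U_i}$ is a $(1,K)$-quasi-isometric embedding.

**All cusps of infinite order.** If $p$ and $q$ lie in the same cusp region, use (1) and (5). Otherwise every path from $p$ to $q$ meets $B_0$. Apply (5) to its part before the first visit to $B_0$ and its part after the last visit; either part may be trivial. This gives
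$$2d_F(p,q)\ge t(p)+t(q)-2C\ge d_B(p,q)-2K .$$
So $F$ is a $(1,K)$-quasi-isometric immersion.

**A cusp of finite order.** Suppose $\phi^k=1$. Then $X_z=\Phi(e^{2\pi iz/k})$ for a holomorphic map $\Phi$ from the punctured unit disc to $\mathcal T_h$. Fix $\omega$ in the punctured disc and take $Y=\Phi(\omega)$ in (c).

The map $\beta_Y\circ\Phi$ is bounded by $\frac32$, so it extends across $0$. By Cauchy's estimate, its derivative at $\omega$ has norm at most $\frac32(1-|\omega|)^{-1}$. Since $\beta_Y(\mathcal T_h)$ contains the ball of radius $\frac12$, the Kobayashi norm of $\Phi'(\omega)$ is at most $3(1-|\omega|)^{-1}$.

This is bounded on $0<|\omega|<e^{-\pi/k}$, which covers $U_i$. So $U_i$ has finite $d_F$-diameter, and $F(U_i)$ is bounded by (1). But $U_i$ has infinite $d_B$-diameter. Hence $F|_{U_i}$ is not a quasi-isometric embedding, and $F$ is not a quasi-isometric immersion. This proves Theorem A. ∎

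## 4. Fundamental polygons, with constant 1

Call a component of the preimage of a cusp region a *cusp horoball*. Its *multicurve* consists of the $\alpha_j$ with $r_j\ne0$ in Lemma 2. Zhang's results on fundamental polygons [Z, Theorem B and §3.4] have multiplicative constant $2$. Inequality (3) gives the optimal constant $1$.

**Theorem B.** *Let $B$ and $F$ be as in Theorem A. Let $P$ be a closed convex fundamental polygon with exactly $n$ ideal vertices, and let $H_1,\dots,H_n$ be the cusp horoballs at these vertices. Suppose their monodromies have infinite order and their multicurves pairwise intersect essentially. Put $P_0=P\setminus\bigcup H_i$ and $\Delta=\operatorname{diam}P_0$. Then*
$$\tfrac12d(z,w)-K'-\Delta\le d_{\mathcal T}(X_z,X_w)\le\tfrac12d(z,w)\qquad(z,w\in P),$$
*where $K'=K'(g,n,h,\epsilon)$.*

*If $g=0$ and the monodromies of a standard system of loops around the cusps satisfy these two conditions, then such a polygon exists. It can be chosen so that removing all cusp horoballs from $P$ leaves a set of the same diameter $\Delta$.*

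*Proof.* The upper bound is the Schwarz lemma. Normalize $H_i$ as before. Two points of $P\cap\overline H_i$ have real parts differing by at most $1$, since otherwise the triangle they span with $\infty$ would overlap its translate. Hence $d(z,w)\le|t(z)-t(w)|+2$ on $P\cap\overline H_i$. Choose $z_i\in P\cap\partial H_i\subset P_0$.

The lower bound is trivial for $z,w\in P_0$. It follows from (5) for $z,w\in H_i$. For $z\in H_i$ and $w\in P_0$, (5) gives
$$2d_{\mathcal T}(X_z,X_w)\ge2d_{\mathcal T}(X_z,X_{z_i})-\Delta\ge t(z)-C-\Delta\ge d(z,w)-2-C-2\Delta .$$

Now let $z\in H_i$ and $w\in H_j$ with $i\ne j$. Choose intersecting curves $\alpha,\alpha'$ in their multicurves. By the collar lemma [Bu, Theorem 4.1.1], a simple closed geodesic of length $\ell$ has an embedded collar of modulus $\frac2\ell\arctan(1/\sinh\frac\ell2)$. By (3), the collars of $\alpha$ on $X_z$ and of $\alpha'$ on $X_w$ have moduli at least $\kappa e^{t(z)}$ and $\kappa e^{t(w)}$, where $\kappa=\kappa(h)>0$.

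On one surface, two annuli with essentially intersecting cores have moduli satisfying $mm'\le1$. Indeed, every core curve of the second crosses the first, so comparing extremal lengths gives $1/m'\ge m$. Transporting the first collar to $X_w$ by the Teichmüller map, we obtain $e^{2d_{\mathcal T}(X_z,X_w)}\ge\kappa^2e^{t(z)+t(w)}$. Therefore
$$2d_{\mathcal T}(X_z,X_w)\ge t(z)+t(w)+2\log\kappa\ge d(z,w)-4-\Delta+2\log\kappa .$$

Finally let $g=0$. The standard loops follow disjoint arcs from the base point to the cusps. Thicken this star to an ideal $n$-gon and straighten its sides. This divides $B$ into two ideal $n$-gons, and the first has a lift whose vertices are the fixed points of the given loops. Cut the second into $n$ triangles from an interior point lying in $B_0$, and attach these triangles to that lift.

The result is a fundamental polygon $P$ with the required ideal vertices. Its finite angles are less than $\pi$, so it is convex. The set $P_0$ lies in the convex hull of the finite vertices and the points where the sides enter the $H_i$. All these points lie over $B_0$, and taking a convex hull preserves diameter. This proves the last assertion. ∎
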